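# Supersymmetric classical mechanics in $n$ dimensions: a criterion for solvability by quadratures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N=2$ supersymmetric classical mechanics on an $n$-dimensional analytic Stäckel manifold with a separable superpotential. We show that the quasi-classical solution yields the full Grassmann-valued dynamics by quadratures, for all such superpotentials, if and only if the metric obeys two explicit differential conditions. When they hold, an explicit canonical transformation linearises the motion to all orders in the fermions. When they fail, a generic choice of superpotential and path gives a fermionic equation that cannot be solved by quadratures. The conditions hold for all Benenti metrics and in all orthogonal separable coordinates on spaces of constant curvature.

Supersymmetric mechanics goes back to Nicolai [1] and Witten [2]. Witten's model on an $n$-dimensional Riemannian manifold [3] has the Lagrangian

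$$
L=\tfrac12 g_{jk}\dot x^j\dot x^k-\tfrac12|\nabla W|^2+\tfrac{\mathrm i}{2}\left(\bar\psi_j\nabla_t\psi^j-\nabla_t\bar\psi_j\,\psi^j\right)-\nabla_j\nabla_kW\,\bar\psi^j\psi^k+L_4 , \tag{1}
$$

where $W$ is the superpotential and $L_4$ is the four-fermion curvature term. Let $p_j$ be the canonical momentum, and put $\pi_j=\mathrm i\bar\psi_j$ and $y_j=p_j+\mathrm i\partial_jW$. The canonical one-form (up to an exact form), the supercharges and the Hamiltonian are

$$
\begin{gathered}
\Theta=y_j\,dx^j+\pi_j\,d\psi^j,\qquad Q=\psi^jy_j,\\
\bar Q=g^{jk}\pi_j\left(y_k-2\mathrm i\partial_kW-\Gamma^l_{km}\pi_l\psi^m\right),\qquad H=\tfrac12\{Q,\bar Q\},
\end{gathered}\tag{2}
$$

with $\{x^j,y_k\}=\{\psi^j,\pi_k\}=\delta^j_k$. The formula for $H$ fixes $L_4$. From here on all sums are written out.

The variables take values in an arbitrary finitely generated complex Grassmann algebra. The bodies (numerical parts) of $x$ and $p$ are real, and functions of even arguments are defined by Taylor expansion about the body. The body of $x(t)$ is the *quasi-classical* solution, an ordinary trajectory in the potential $\frac12|\nabla W|^2$.

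For $n=1$ and two Grassmann generators, Junker and Matthiesen [4] found that the quasi-classical solution determines everything else by quadratures. Heumann and Manton [5] removed the restriction on the algebra. For $n=2$, Alonso Izquierdo *et al* [6] constructed second invariants for the supersymmetric Liouville systems and outlined a layer-by-layer integration. They concluded that the Yukawa terms spoil Hamilton–Jacobi separability. In higher dimensions there are results for particular systems, such as the Coulomb problem [7] and the spinning particle in Kerr–NUT–(A)dS spacetimes [8]. Recently Witzany and Skoupý [9] showed that, if geodesic motion and parallel transport both separate, then so does the motion of a spinning body to first order in its spin.

In this Letter we determine, for every $n$ and to all orders in the fermions, the Stäckel metrics to which the result of [4] extends. A Stäckel metric is a diagonal metric for which

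$$
\sum_j g^{jj}S_{jb}(x^j)=\delta_{1b},\qquad b=1,\dots,n, \tag{3}
$$

with an invertible matrix $S$. We assume that $S$ is real-analytic on a coordinate box and that the superpotential is *separable*, $W=\sum_jW_j(x^j)$. The quasi-classical motion then has integrals $c_1=2E,c_2,\dots,c_n$, defined by

$$
p_j^2+W_j'^2=r_j(x^j;c):=\sum_bS_{jb}c_b . \tag{4}
$$

Between turning points, that is, while all $p_j\neq0$, it is given by Jacobi's equations

$$
\sum_j\int^{x^j}\frac{S_{jb}}{2p_j}\,dx^j=T^b_0+\tfrac12\delta_{1b}\,t . \tag{5}
$$

We say that a function of $t$ is obtained *by quadratures* if it lies in a Liouvillian extension of the field generated by $x$, $p$ and all derivatives of $S_{jb}$ and $W_j'$ along this path. Thus finitely many algebraic operations, integrations and exponentiations are allowed.

The criterion consists of two conditions, imposed for all distinct $j,k,l$:

$$
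\partial_j\partial_k\ln g_{ll}=0, \tag{6}
$$

$$
\partial_jg_{kk}\,\partial_j^2g_{ll}=\partial_jg_{ll}\,\partial_j^2g_{kk}. \tag{7}
$$

The first is Eisenhart's condition of diagonal curvature [10], whose solutions are classified in [11]. The second says that the point $(g_{kk})_{k\ne j}$ moves on a straight line when $x^j$ varies. We prove the following.

**(A)** *If (6) and (7) hold, then for all smooth real $W_j$ every solution of the model (1) is obtained by quadratures between turning points. For an open dense set of values of $c$, the model has $2n$ even integrals in involution and its solution is given to all orders by (26) below.*

**(B)** *If (6) or (7) fails, let $c$ be any value for which all $r_j$ are positive at some point. Then there are entire functions $W_j$, and a quasi-classical path with constants $c$, along which the fermionic equations cannot be solved by quadratures. This failure occurs already at first order in the Grassmann generators.*

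We begin with some notation. For $j\ne k$ put $\ell_{jk}=\partial_j\ln g_{kk}$. Every Stäckel metric satisfies [10]

$$
\partial_j\partial_k\ln g_{ll}=\ell_{jl}\ell_{kl}-\ell_{jk}\ell_{kl}-\ell_{kj}\ell_{jl},\qquad \partial_k\ell_{jk}=-\ell_{jk}\ell_{kj}, \tag{8}
$$

for distinct indices. Fix $c$ and a box $B$ on which all $r_j>0$. By analyticity, (6) and (7) hold on $B$ only if they hold everywhere. The positive weights $m_j=g^{jj}r_j$ have sum $c_1$, and $\partial_jm_k=-\ell_{jk}m_k$ for $k\neq j$. Define operators $D_j$ on $\mathbb C^n$ by

$$
(D_j\varphi)_k=\ell_{jk}(\varphi_k-\varphi_j)\quad(k\ne j),\qquad
(D_j\varphi)_j=-\sum_{k\ne j}\ell_{jk}\frac{m_k}{m_j}(\varphi_k-\varphi_j). \tag{9}
$$

Note that $\sum_km_k(D_j\varphi)_k=0$.

Let $\Phi_{jb}=S_{jb}/r_j$, and let $\varphi=\Phi u$ with a constant vector $u$. Then $\varphi_j$ depends on $x^j$ only, and $\sum_km_k\varphi_k=u_1$ by (3). Differentiating this sum gives

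$$
\partial_j\varphi_j=-(D_j\varphi)_j . \tag{10}
$$

It follows that

$$
\partial_j\sum_km_k\varphi_k^2=-\sum_{k\ne j}\ell_{jk}m_k(\varphi_k-\varphi_j)^2=-\sum_km_k\varphi_k(D_j\varphi)_k .
$$

Since $D_j$ is symmetric for the weights $m_k$, this can be written as

$$
\partial_jG=-GA_j,\qquad G:=\Phi^{T}\operatorname{diag}(m)\,\Phi,\qquad A_j:=\Phi^{-1}D_j\Phi . \tag{11}
$$

The matrix $G$ is positive definite. Because $\Phi c=(1,\dots,1)$, we have $A_jc=0$. The range of $A_j$ lies in the hyperplane $V=\{u_1=0\}$.

These matrices govern the fermions. At first order in the Grassmann generators, the components of $\bar\psi$ obey

$$
\nabla_t\bar\psi_j=\mathrm i\sum_k\nabla_j\nabla_kW\,g^{kk}\bar\psi_k \tag{12}
$$

along the quasi-classical path, and $\psi$ obeys the adjoint equation. By Newton's equation, $\xi_j=p_j+\mathrm iW_j'$ is one solution of (12), and $|\xi_j|^2=r_j$. Inserting the Christoffel symbols, one finds that for $k\neq j$ the coefficient of $\bar\psi_k$ in $d\bar\psi_j/dt$ is $\frac12g^{kk}(\ell_{jk}\xi_k^*-\ell_{kj}\xi_j)$. The substitution $\bar\psi_j=\xi_j\varphi_j$ therefore gives

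$$
\dot\varphi_j=\frac1{2\xi_j}\sum_{k\ne j}g^{kk}(\ell_{jk}\xi_k^*-\ell_{kj}\xi_j)\,\xi_k(\varphi_k-\varphi_j)
=-\dot x^j(D_j\varphi)_j+\frac12\sum_kg^{kk}\xi_k(D_k\varphi)_j ,
$$

where we used $m_j/\xi_j=2\dot x^j-g^{jj}\xi_j$. With $\varphi=\Phi u(t)$ and (10), equation (12) becomes

$$
\dot u=\frac12\sum_jg^{jj}\xi_j\,A_j(x)\,u . \tag{13}
$$

The matrices $A_j(x)$ do not depend on the superpotential.

We now show that *(6) and (7) hold if and only if all the matrices $A_j(x)$, with $j=1,\dots,n$ and $x\in B$, commute with one another.* Two formulas are needed. First, (8) and (9) give, for distinct $j,k,l$,

$$
\big([D_k,D_j]\varphi\big)_l=(\varphi_k-\varphi_j)\,\partial_j\partial_k\ln g_{ll}. \tag{14}
$$

Second, for fixed $j$ the components $\varphi_k$ with $k\ne j$ are linear coordinates on $V$ that do not depend on $x^j$. In these coordinates the restriction of $G$ to $V$, which we again call $G$, and its inverse $M$ are

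$$
G_{kl}=m_k\delta_{kl}+\frac{m_km_l}{m_j},\qquad M_{kl}=\frac{g_{kk}}{r_k}\,\delta_{kl}-\frac1{c_1}. \tag{15}
$$

With a prime for $\partial_j$, equation (11) gives $A_j=M'G$ and $A_j'=M''G-A_j^2$ on $V$.

Suppose that all $A_j(x)$ commute. Then (14) gives (6). Moreover $A_j$ commutes with $A_j'$, so $M'GM''=M''GM'$. The matrices $M'$ and $M''$ are diagonal, and the off-diagonal entries of $G$ are non-zero. The $(k,l)$ entry of this equation is therefore (7).

Conversely, suppose that (6) and (7) hold, and let $k\ne j$. The vector $A_ju\in V$ is determined by the numbers $(D_j\varphi)_l$ with $l\ne k$, through coordinates that do not depend on $x^k$. These numbers are $-\partial_j\varphi_j$ and $\ell_{jl}(\varphi_l-\varphi_j)$, and by (6) they do not depend on $x^k$ either. Hence $A_j$ depends on $x^j$ alone. Now (11) gives $\partial_k\partial_jG=GA_kA_j$, so $A_j(x^j)$ commutes with $A_k(x^k)$.

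Next choose $x_0\in B$. By (7), the analytic functions $\partial_jg_{kk}$ with $k\ne j$ have vanishing mutual Wronskians along the $x^j$-line through $x_0$. On that line, therefore, $g_{kk}=g_{kk}(x_0)+\beta_{jk}s_j(x^j)$, with constants $\beta_{jk}$ and a single non-constant function $s_j$ that vanishes at $x_0^j$. From (15),

$$
A_j=s_j'\,X_j(1+s_jX_j)^{-1}\ \text{ on }V,\qquad X_j:=\operatorname{diag}(\beta_{jk}/r_k)\,G\,\big|_{x_0}. \tag{16}
$$

Thus the values of $A_j$ also commute among themselves, which proves the equivalence.

Assume (6) and (7) until further notice. Each $X_j$ is a function of $A_j(x^j)$ at any point where $s_j'\neq0$, so the $X_j$ commute. They are self-adjoint with respect to $G(x_0)$ and hence have a joint eigenbasis $e^1,\dots,e^{n-1}$ of $V$. They are also rational in $c$. On the open dense set where the joint multiplicities are locally constant, the $e^a$ can be chosen locally as analytic, algebraic functions of $c$. Put $e^0=c$ and $\varphi^a=\Phi e^a$. For $a=0,\dots,n-1$ we then have

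$$
D_j\varphi^a=\nu_j^a\varphi^a,\qquad\sum_jm_j\varphi_j^a=c_1\delta^{a0},\qquad\varphi^0_j=1,\qquad\nu_j^0=0 . \tag{17}
$$

Both $\varphi^a_j$ and $\nu^a_j$ depend only on $x^j$ and $c$.

For every $c$, the basis $e^a$ diagonalises (13), so (12) is solved by quadratures. The quasi-classical variational equation is solved by differentiating (5). Each higher Grassmann component of the solution obeys one of these linear equations, or the adjoint of (12), with a source built from lower components. Variation of constants, applied layer by layer as in [5], proves the first assertion of (A).

To obtain the closed form, introduce even parameters $c_b,\rho_a$ and odd parameters $\chi_a$, at first all independent. Define the following functions of the single variable $x^j$:

$$
U_j=\mathrm iW_j'+\frac12\sum_a\rho_a\nu_j^a,\qquad\sigma_j=U_j\pm\sqrt{r_j+U_j^2},\qquad\omega_j=\sum_a\chi_a\varphi_j^a . \tag{18}
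$$

The sign is that of $p_j$. Thus $\sigma_j(\sigma_j-2U_j)=r_j$, and $\sigma_j=\xi_j$ at $\rho=0$. Our generating function is

$$
F=\sum_j\int_{x_0^j}^{x^j}\sigma_j\,dx^j+\sum_a\chi_a\eta^a,\qquad\eta^a:=\sum_k\varphi_k^a\sigma_k\psi^k . \tag{19}
$$

We tie the parameters to the phase-space variables by

$$
y_j=\sigma_j+(\omega_j\sigma_j)'\psi^j,\qquad\pi_j=\omega_j\sigma_j,\qquad\rho_a=\chi_a\eta^a . \tag{20}
$$

At the level of bodies this is (4). The matrices $\partial\sigma_j/\partial c_b=S_{jb}/2p_j$ and $\sigma_j\varphi^a_j$ are invertible there. Hence (20) determines $c$, $\chi$ and $\rho$ uniquely, by a finite iteration in the Grassmann degree. Now set

$$
T^b=\frac{\partial F}{\partial c_b},\qquad\alpha^a=\frac{\partial F}{\partial\rho_a},\qquad\hat\chi_a=e^{-\alpha^a}\chi_a,\qquad\hat\eta^a=e^{\alpha^a}\eta^a , \tag{21}
$$

where the derivatives are taken before (20) is imposed. The first two equations in (20) say that

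$$
dF=\Theta+\sum_bT^bdc_b+\sum_a(\alpha^ad\rho_a+d\chi_a\,\eta^a).
$$

The third gives $\hat\chi_a\,d\hat\eta^a=d\rho_a-d\chi_a\,\eta^a+\rho_a\,d\alpha^a$. Together they yield

$$
\Theta=\sum_bc_b\,dT^b+\sum_a\hat\chi_a\,d\hat\eta^a+d\Big(F-\sum_bc_bT^b-\sum_a(1+\alpha^a)\rho_a\Big). \tag{22}
$$

So $(T,c;\hat\eta,\hat\chi)$ are canonical coordinates.

It remains to compute the supercharges. Since $(\psi^j)^2=0$, we have $Q=\sum_j\sigma_j\psi^j=\eta^0$. For a diagonal metric, the second supercharge in (2) is

$$
\bar Q=\sum_jg^{jj}\pi_j\Big(y_j-2\mathrm iW_j'-\sum_{k\ne j}\ell_{jk}\pi_k\psi^k\Big). \tag{23}
$$

On the other hand, (17), (9) and (10) give

$$
\sum_a\rho_a\nu_j^a=\sum_k(D_j\omega)_k\,\sigma_k\psi^k=\sum_{k\ne j}\ell_{jk}(\omega_k-\omega_j)\sigma_k\psi^k-\omega_j'\sigma_j\psi^j . \tag{24}
$$

Insert (20) into (23) and use $\omega_j^2=0$. By (24), the $j$th term becomes

$$
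g^{jj}\omega_j\sigma_j\Big(\sigma_j-2\mathrm iW_j'+\omega_j'\sigma_j\psi^j-\sum_{k\ne j}\ell_{jk}\omega_k\sigma_k\psi^k\Big)=g^{jj}\omega_j\sigma_j(\sigma_j-2U_j)=m_j\omega_j .
$$

The sum over $j$ is $c_1\chi_0$ by (17). Also $\alpha^0=0$, because $F$ does not contain $\rho_0$. We arrive at

$$
Q=\hat\eta^0,\qquad\bar Q=c_1\hat\chi_0,\qquad H=\tfrac12c_1 . \tag{25}
$$

No term has been neglected here, so the four-fermion interaction is included. Hamilton's equations now say that $\dot T^1=\frac12$ and that all the other new coordinates are constant. In particular, the $c_b$ and $\rho_a=\hat\chi_a\hat\eta^a$ are $2n$ even integrals in involution. The solution is

$$
\begin{gathered}
\frac{\partial F}{\partial c_b}=T_0^b+\tfrac12\delta_{1b}\,t,\qquad\alpha^a=\frac{\partial F}{\partial\rho_a},\\
\sum_j\varphi_j^a\sigma_j\psi^j=e^{-\alpha^a}\hat\eta^a,\qquad\mathrm i\bar\psi_j=\sigma_j\sum_a\varphi_j^a\,e^{\alpha^a}\hat\chi_a .
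\end{gathered}\tag{26}
$$

The body of the first equation is (5). Every higher component follows by inverting the same two matrices as before. The only integrals that occur are the $n$ one-dimensional integrals in (19) and their derivatives with respect to parameters. This completes the proof of (A).

The integrals $c_b$ and $\rho_a$ involve no quadrature, and they extend across turning points. To see this, eliminate $\sigma_j$ from (20) with the help of $2(\sigma_j-U_j)\sigma_j'=r_j'+2U_j'\sigma_j$ and $\sigma_j\psi^j=y_j\psi^j$:

$$
\begin{gathered}
y_j(y_j-2U_j)=r_j+\left[(r_j'+2U_j'y_j)\,\omega_j+2y_j(y_j-U_j)\,\omega_j'\right]\psi^j,\\
\pi_j=y_j\omega_j(1-\omega_j'\psi^j),\qquad\rho_a=\chi_a\sum_k\varphi_k^ay_k\psi^k .
\end{gathered}\tag{27}
$$

These equations have a unique smooth solution wherever all $r_j>0$, even if some $p_j$ vanish.

We turn to (B), and no longer assume (6) and (7). The idea is to treat the derivatives of the superpotential as indeterminates. Let $\mathcal F$ be the field of functions on $B$ generated over $\mathbb C$ by the $x^j$ and all derivatives of the $S_{jb}$. Adjoin indeterminates $\xi_j=\xi_j^{(0)},\xi_j^{(1)},\dots$, which stand for the successive $x^j$-derivatives of $p_j+\mathrm iW_j'$. On the resulting field $\mathcal K$, the time derivative is represented by

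$$
\mathcal D=\frac12\sum_jg^{jj}\Big(\xi_j+\frac{r_j}{\xi_j}\Big)\Big(\partial_j+\sum_{q\ge0}\xi_j^{(q+1)}\frac{\partial}{\partial\xi_j^{(q)}}\Big). \tag{28}
$$

Let $Y$ be a finite collection of elements algebraic over $\mathcal K$, and let the $R_j$ be polynomial maps with coefficients in $\mathcal F$. We claim that

$$
\mathcal DY=\sum_j\xi_jR_j(Y)\quad\Longrightarrow\quad Y\text{ has entries in }\mathbb C\ \text{ and all }R_j(Y)=0 . \tag{29}
$$

Indeed, suppose that $Y$ is algebraic over $\mathcal F(\xi^{(0)},\dots,\xi^{(q)})$. The variables $\xi_j^{(q+1)}$ occur linearly in $\mathcal DY$ and do not occur on the right-hand side, so $\partial Y/\partial\xi_j^{(q)}=0$. The minimal polynomials of the entries of $Y$ are then free of $\xi^{(q)}$. By descent on $q$, $Y$ is algebraic over $\mathcal F$. The coefficient of $1/\xi_j$ now gives $\partial_jY=0$, so $Y$ is constant, and the coefficient of $\xi_j$ gives $R_j(Y)=0$. This proves (29). Taking $R_j=0$ shows that the constants of $\mathcal K$ are just $\mathbb C$.

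Next we realise $\mathcal K$ along an actual path, in the spirit of Seidenberg's embedding theorem [12]. Let $\mathcal R\subset\mathcal K$ be the $\mathbb C$-algebra generated by the $x^j$, the derivatives of the $S_{jb}$, $1/\det S$, and the $g_{jj}$, $1/r_j$, $1/\xi_j$ and $\xi_j^{(q)}$. It is closed under $\mathcal D$ and has a countable basis $f_1,f_2,\dots$. Since the constants are $\mathbb C$, the Wronskian of $f_1,\dots,f_N$ with respect to $\mathcal D$ is non-zero for each $N$.

Substitute $\xi_j=(r_j-W_j'^2)^{1/2}+\mathrm iW_j'$ and its derivatives. At fixed $x$, the map from $(W_j',W_j'',\dots)$ to $(\xi_j^{(0)},\xi_j^{(1)},\dots)$ is triangular, with non-zero diagonal entries $\mathrm i\xi_j/p_j$. Each Wronskian therefore becomes a non-zero analytic function of $x$ and finitely many real numbers $W_j^{(q)}$.

Now make the following choices independently and uniformly at random:

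- $x_0$ in a compact sub-box of $B$;
- each $W_j'(x_0^j)$ in $[-\epsilon,\epsilon]$, where $\epsilon^2$ is less than all $r_j$ on that sub-box;
- each higher derivative of $W_j$ at $x_0^j$ in $[-1,1]$.

The $W_j$ so defined are entire, and with probability one none of the countably many Wronskians vanishes at these data. Along the path that starts at $x_0$ with $p_j=(r_j-W_j'^2)^{1/2}$, the $f_N$ are then linearly independent functions of $t$. Hence the differential field generated along this path is isomorphic to $\mathcal K$.

Suppose that all solutions of (13) along this path are obtained by quadratures. Then the identity component of the differential Galois group is solvable [13, Theorem 1.43]. By the Lie–Kolchin theorem, it preserves a complete flag of subspaces of the solution space. After a permutation of rows and column reduction, each subspace is represented by a matrix $\binom{1}{Y}$. The entries of $Y$ are fixed by the identity component, so they are algebraic over $\mathcal K$. They obey the matrix Riccati equation associated with (13). This has the form (29), with

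$$
R_j(Y)=\tfrac12g^{jj}\left(A_j^{21}+A_j^{22}Y-YA_j^{11}-YA_j^{12}Y\right)
$$

in block notation. Consequently $Y$ is constant and $R_j(Y)=0$. In other words, all the $A_j(x)$ preserve one constant complete flag in $\mathbb C^n$.

Take a basis adapted to this flag and orthonormal for the Hermitian form $G(x_0)$. In this basis the $A_j$ are upper triangular and $G(x_0)=1$, so $G(x)$ is upper triangular by (11). Being Hermitian, it is diagonal. Then all $A_j=-G^{-1}\partial_jG$ are diagonal and commute, which implies (6) and (7). This proves (B), for almost every choice of the random data.

Let us now look at examples. For $n\le2$ the conditions (6) and (7) are empty. For $n=1$ and $S=1$, the solution (26) reads

$$
\psi=\hat\eta/\sigma,\qquad \mathrm i\bar\psi=\sigma\hat\chi,\qquad x=x_E-\hat\chi\hat\eta/\sigma(x_E),
$$

where $x_E(t)$ solves (5) with Grassmann-valued constants. This agrees with [4, 5]. For $n=2$ we obtain a closed-form solution of the Liouville models of [6]. The function $F$ is a sum of terms that each contain a single pair $(x^j,\psi^j)$. The coupling noted in [6] has been moved into the constraints $\rho_a=\chi_a\eta^a$.

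For arbitrary $n$, the Benenti metrics [14], $g_{jj}=\prod_{k\ne j}(x^j-x^k)/f_j(x^j)$ with any analytic $f_j$, visibly satisfy (6) and (7). They include the ellipsoid, and Euclidean space in elliptic coordinates. In this case

$$
f_jr_j=2E\prod_{a=1}^{n-1}(x^j-\mu_a),\qquad\varphi_j^a=\nu_j^a=\frac1{x^j-\mu_a}\quad(a\ge1). \tag{30}
$$

For $W=0$ this frame is classical: in Euclidean space it consists of the mutually orthogonal normals in Chasles' theorem on confocal quadrics [15]. Marck's frame [16] is its counterpart in the Kerr geometry. The form of (19) was suggested by the classical limit of Lunin's ansatz for fields on rotating black holes [17], which contains similar pole factors.

Every analytic Stäckel metric of constant curvature also satisfies the criterion. Statement (A) therefore applies in all orthogonal separable coordinates on Euclidean spaces, spheres and hyperbolic spaces, whose description is recalled in [11]. Condition (6) holds because the curvature components $R_{ljlk}$ are proportional to $\partial_j\partial_k\ln g_{ll}$ [10]. For (7), fix $j$ and put

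$$
\Delta_{kl}=\ell_{jl}(\partial_j\ell_{jk}+\ell_{jk}^2)-\ell_{jk}(\partial_j\ell_{jl}+\ell_{jl}^2), \tag{31}
$$

so that (7) means $\Delta_{kl}=0$. By (6) and (8),

$$
\ell_{kj}\ell_{jl}=\ell_{kl}(\ell_{jl}-\ell_{jk}). \tag{32}
$$

Differentiate (32) with respect to $x^j$ using (6) and (8), multiply by $\ell_{jl}$, and use (32) again. The result is $\ell_{kl}\Delta_{kl}=0$.

Suppose that $\Delta_{kl}\not\equiv0$. Then $\ell_{kl}=\ell_{lk}=0$, while $\ell_{jk},\ell_{jl}\not\equiv0$. From (32), $\ell_{kj}=\ell_{lj}=0$. Let $h$ be any further index. If $\ell_{jh}\equiv0$, then (32) gives $\ell_{hk}=\ell_{hl}=\ell_{hj}$. Otherwise the identity $\ell_{jh}\Delta_{kl}+\ell_{jk}\Delta_{lh}+\ell_{jl}\Delta_{hk}=0$ shows that $\Delta_{lh}$ or $\Delta_{hk}$ is non-zero, so $\ell_{hj}=0$ and $\ell_{hk}\ell_{hl}=0$. In both cases $\ell_{hj}\ell_{hk}=\ell_{hk}\ell_{hl}$.

The sectional curvatures of a diagonal metric are given by

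$$
-4K_{jk}=\Big[g^{jj}\big(2\partial_j\ell_{jk}+\ell_{jk}^2-\ell_{jk}\partial_j\ln g_{jj}\big)+(j\leftrightarrow k)\Big]+\sum_{h\ne j,k}g^{hh}\ell_{hj}\ell_{hk}.
$$

The equality $K_{jk}=K_{kl}$ therefore reduces to

$$
2(\partial_j\ell_{jk}+\ell_{jk}^2)=\ell_{jk}(\ell_{jk}+\ell_{jl}+\partial_j\ln g_{jj}).
$$

The same holds with $k$ and $l$ exchanged. Hence $\Delta_{kl}=0$, a contradiction.

Case (B) occurs as soon as $n=3$. The Stäckel metric $\big(\sum_ja_j(x^j)\big)\sum_j(dx^j)^2$ violates (6) if two of the $a_j$ are non-constant. The homogeneous Stäckel metric $(dx^1)^2+e^{2x^1}(dx^2)^2+e^{-2x^1}(dx^3)^2$ satisfies (6) but violates (7). Neither condition can therefore be replaced by separability alone, and diagonal curvature is not sufficient.

Finally, it is the superpotential that has to be separable in (A), and not just the potential $\frac12|\nabla W|^2$. In flat $\mathbb R^3$ put $\mathbf e=(1,0,0)$, $\mathbf n(s)=(0,\cos s,\sin s)$ and $\mathbf m=\mathbf n'$. Near the first axis, let $W$ be the signed distance, increasing along $\mathbf n$, from the surface

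$$
(s,v)\mapsto s\,\mathbf e+v\,\mathbf m(s)-\tfrac12sv^2\,\mathbf n(s).
$$

Then $|\nabla W|=1$, so the quasi-classical motion is free. Along the path $x=t\mathbf e$, the Hessian of $W$ is $\mathbf e\,\mathbf m^T+\mathbf m\,\mathbf e^T+t\,\mathbf m\,\mathbf m^T$. By (12), the quantity $z=(\mathbf n-\mathrm i\mathbf e)\cdot\bar\psi$ obeys

$$
\ddot z-\mathrm it\dot z+2z=0 .
$$

With $\tau^2=\mathrm it^2/2$ and $w=e^{-\tau^2/2}z$, this is Weber's equation $d^2w/d\tau^2=(\tau^2-1-2\lambda)w$ with $\lambda=-2\mathrm i$. Weber's equation has Liouvillian solutions only for integer $\lambda$ [18], and the derivatives of $W$ along the path are elementary functions of $t$. In three dimensions, then, even a free quasi-classical motion need not determine the fermions by quadratures.
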